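\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}

\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Proba}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\e}{\mathrm{e}}

\title{Gaussian concentration for finitary codings\\ from Hoeffding's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chazottes, Gallo and Takahashi proved that a finitary coding of an i.i.d.\ random field satisfies Gaussian concentration when its coding volume is square integrable. Their argument rests on an inequality of Talagrand and Marton. We give a short, self-contained proof whose only concentration input is Hoeffding's lemma for one bounded random variable. This is possible because a coding decides whether to read an input variable before seeing its value.

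The proof needs no transportation inequality, no truncation of the coding, and no continuity of the observable. It divides the constant by $2^{d+3}$, and the resulting bound reduces to McDiarmid's inequality, with its optimal constant, when the coding radius is zero.
\end{abstract}

\section{Introduction}

A random field has Gaussian concentration if all its local observables are sub-Gaussian, with a variance proxy proportional to the sum of their squared single-site oscillations. For independent variables this is McDiarmid's inequality \cite{McD}. For dependent fields, one may try to inherit the property from an independent field out of which the given one is built.

Finitary codings are a natural setting for this. Each output symbol is computed from an i.i.d.\ input by reading a finite window whose size is random. Such codings exist for many lattice models \cite{BS,Sp1,Sp2}. Marton and Shields \cite{MS} showed that they force exponential large deviation bounds for ergodic averages, and Steif \cite{St} recently gave an elementary proof of that fact. Chazottes, Gallo and Takahashi \cite[Theorem 3.1]{CGT} obtained the full Gaussian bound, assuming that the volume of the window has a finite second moment.

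Their proof truncates the coding to a block code and bounds the influence of each input site by a configuration-dependent coefficient. It then invokes the Talagrand--Marton inequality \cite{Ta,Ma96}, \cite[Theorem 8.6]{BLM}, which is derived from a conditional transportation inequality. Young's convolution inequality, an estimate on intersections of random balls, and the removal of the truncation complete the argument.

We reprove this theorem from scratch, with a smaller constant. We keep the influence coefficients of \cite{CGT}, and use one further property of them: \emph{the coefficient of a site does not depend on the input at that site}. When that input is integrated out, its coefficient is therefore a constant, and Hoeffding's lemma applies. The same property holds for arbitrary sets of sites. We can thus treat the whole exterior of a large box as one input variable, which makes truncation unnecessary. Finally, the overlaps of windows are handled by the inequality $\Proba(E\cap F)\le\min\{\Proba(E),\Proba(F)\}$.

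The induction in Lemma~\ref{lem:bd}, which carries two functions and integrates out one variable at a time, follows Maurey's tensorization of property $(\tau)$ \cite{Mau}. Dual formulations of this kind were developed for the Talagrand--Marton inequalities by Samson \cite{Sam} and by Gozlan, Roberto, Samson and Tetali \cite{GRST}. Our lemma can be viewed as a dual version of Marton's first coupling argument \cite{Ma86}, which uses only Pinsker's inequality. The stopping property of coding windows is also standard; see for instance \cite{St}. Our contribution is the observation that this property lets the elementary argument do the work of the conditional transportation inequality, together with the two shortcuts just described.

Section~\ref{sec:setting} fixes the notation. The theorem and its entire proof are in Subsection~\ref{sec:proof}. Subsections~\ref{sec:first} and~\ref{sec:sharp} record by-products concerning weaker moment assumptions. Section~\ref{sec:app} comments on applications and on a remaining question.

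\section{Coding windows and Gaussian concentration}\label{sec:setting}

\subsection{Finitary codings and their windows}

Let $d\ge1$, and let $A$ and $B$ be standard Borel spaces. We write $\|\cdot\|$ for the $\ell^\infty$ norm on $\Zd$, and $x_P$ for the restriction of a configuration $x$ to $P\subset\Zd$. Throughout, $X=(X_i)_{i\in\Zd}$ is an i.i.d.\ $A$-valued field, $\varphi:A^{\Zd}\to B^{\Zd}$ is a measurable map commuting with the shifts, and $Y=\varphi(X)$.

\begin{definition}[Coding radius and window]
The \emph{coding radius} $r_j(x)$ is the least integer $n\ge0$ such that $\varphi(x')_j=\varphi(x)_j$ for every $x'$ that agrees with $x$ on $\{i:\|i-j\|\le n\}$. It is $\infty$ if there is no such $n$. The \emph{window} at $j$ is
\[
W_j(x)=\{i\in\Zd:\|i-j\|\le r_j(x)\}.
\]
The coding is \emph{finitary} if $r_0(X)<\infty$ almost surely, and its \emph{coding volume} is $|W_0(X)|=(2r_0(X)+1)^d$.
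\end{definition}

We omit the argument $X$ inside probabilities and expectations. The field $(r_j(X))_{j\in\Zd}$ is stationary. For all $x$ and $x'$, including when $r_j(x)=\infty$,
\begin{equation}\label{eq:window}
x'=x\ \text{ on } W_j(x)\quad\Longrightarrow\quad\varphi(x')_j=\varphi(x)_j .
\end{equation}

\subsection{Local observables and Gaussian bounds}

A measurable function $f:B^{\Zd}\to\R$ is \emph{local} if it depends on finitely many coordinates. Set
\[
\delta_jf=\sup\{|f(y)-f(y')|: y=y'\text{ off } j\},\qquad
\|\delta f\|_2^2=\sum_{j\in\Zd}(\delta_jf)^2 .
\]
We say that $f$ has \emph{bounded differences} if every $\delta_jf$ is finite. For a local $f$ with bounded differences, changing one coordinate at a time gives
\begin{equation}\label{eq:lip}
|f(y')-f(y)|\le\sum_{j}\delta_jf\;\1\{y_j\ne y'_j\}.
\end{equation}
The sum has finitely many nonzero terms, so $f$ is bounded.

\begin{definition}[Gaussian concentration]
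The field $Y$ has \emph{Gaussian concentration} if, for some $C<\infty$,
\[
\log\E\,\e^{\lambda(f(Y)-\E f(Y))}\le\frac C2\,\lambda^2\|\delta f\|_2^2
\]
for all $\lambda>0$ and all local $f$ with bounded differences.
\end{definition}

The one concentration fact we need is \emph{Hoeffding's lemma} \cite{Ho}: if $Z$ takes its values in an interval of length $c$, then
\begin{equation}\label{eq:hoeffding}
\log\E\,\e^{Z}\le\E Z+c^2/8 .
\end{equation}
Indeed, the second derivative of $\theta\mapsto\log\E\,\e^{\theta Z}$ is the variance of a law carried by that interval. It is thus at most $c^2/4$, and Taylor's formula gives \eqref{eq:hoeffding}.

\section{The Gaussian bound for finitary codings}\label{sec:main}

\subsection{A square-integrable coding volume yields Gaussian concentration}\label{sec:proof}

\begin{theo}\label{thm:main}
Let $Y=\varphi(X)$ be a finitary coding of an i.i.d.\ field on $\Zd$, with standard Borel alphabets, and suppose that $\E|W_0|^2<\infty$. Then, for every local $f$ with bounded differences,
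\[
\log\E\,\e^{\lambda(f(Y)-\E f(Y))}\le\frac{\lambda^2}{8}\,\E\big[(2r_0+1)^{2d}\big]\,\|\delta f\|_2^2,
\qquad\forall\,\lambda>0 .
\]
\end{theo}

\begin{remark}
Theorem 3.1 of \cite{CGT} has $2^d$ in place of $1/8$. It is stated for continuous $f$ such that $\delta_jf$ is finite for all $j$ and zero for all but finitely many $j$. By continuity, such an $f$ depends only on those finitely many coordinates, so Theorem~\ref{thm:main} contains that result.
\end{remark}

We first extend McDiarmid's inequality to random coefficients, each of which ignores its own variable. Using two functions $u$ and $v$ is what makes the induction close: $u$ is averaged exponentially, while $v$ and the coefficients are averaged linearly.

\begin{lemma}\label{lem:bd}
Let $\xi=(\xi_1,\dots,\xi_n)$ have independent coordinates, with values in measurable spaces $E_1,\dots,E_n$. Let $u,v,c_1,\dots,c_n$ be bounded measurable functions on $E_1\times\dots\times E_n$, where $c_i\ge0$ and $c_i(x)$ does not depend on $x_i$. If
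\[
u(y)\le v(x)+\sum_{i=1}^n c_i(x)\,\1\{x_i\ne y_i\}\qquad\text{for all }x,y,
\]
then
\[
\log\E\,\e^{u(\xi)}\le\E\,v(\xi)+\frac18\sum_{i=1}^n\E\,c_i(\xi)^2 .
\]
\end{lemma}

\begin{proof}
If $n=1$, then $c_1$ is a constant $c$. Put $m=\sup u$ and $w=\min\{v,m\}$. Taking $y=x$ shows that $u\le w\le v$. Taking the supremum over $y$ shows that $v\ge m-c$, so $w$ takes its values in $[m-c,m]$. By \eqref{eq:hoeffding},
\[
\log\E\,\e^{u(\xi)}\le\log\E\,\e^{w(\xi)}\le\E\,v(\xi)+c^2/8 .
\]

If $n>1$, fix $x,y\in E_1\times\dots\times E_{n-1}$. For all $s,t\in E_n$,
\[
u(y,t)\le\Big[v(x,s)+\sum_{i<n}c_i(x,s)\,\1\{x_i\ne y_i\}\Big]+c_n(x)\,\1\{s\ne t\}.
\]
The case $n=1$, applied in the last variable, gives
\[
\bar u(y)\le\bar v(x)+\sum_{i<n}\bar c_i(x)\,\1\{x_i\ne y_i\},
\]
where
\[
\bar u(y)=\log\E\,\e^{u(y,\xi_n)},\qquad
\bar v(x)=\E\,v(x,\xi_n)+\tfrac18c_n(x)^2,\qquad
\bar c_i(x)=\E\,c_i(x,\xi_n).
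\]
These functions are bounded and measurable, and $\bar c_i(x)$ does not depend on $x_i$. We apply the induction hypothesis to them, and conclude by Fubini's theorem and the inequality $\bar c_i(x)^2\le\E\,c_i(x,\xi_n)^2$.
\end{proof}

The next lemma explains why codings produce coefficients of this kind.

\begin{lemma}\label{lem:stop}
For every $j\in\Zd$ and $P\subset\Zd$, whether $W_j(x)$ meets $P$ does not depend on $x_P$.
\end{lemma}

\begin{proof}
Let $x'=x$ off $P$, and suppose that $W_j(x)$ misses $P$. A configuration that agrees with $x'$ on $W_j(x)$ also agrees with $x$ there. By \eqref{eq:window}, its output at $j$ is $\varphi(x)_j=\varphi(x')_j$. Hence $W_j(x')\subset W_j(x)$ by minimality of the radius, and $W_j(x')$ misses $P$. The roles of $x$ and $x'$ can be exchanged.
\end{proof}

\begin{remark}[Measurability]
As in \cite{CGT}, we treat $r_0$ as measurable, which is automatic for countable $A$. Nothing is lost in general. The set $\{r_0\le n\}$ is a cylinder whose base is coanalytic, and so contains a Borel set $G_n$ of the same measure. The least $n$ such that $(x_i)_{\|i\|\le n}\in G_n$ is a Borel function of $x$, almost surely equal to $r_0$. Its translates satisfy \eqref{eq:window} and Lemma~\ref{lem:stop}, which is all we use.
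\end{remark}

Fix a local $f$ with bounded differences, and write $\delta_j=\delta_jf$. Define the \emph{influence} of a set $P\subset\Zd$ by
\[
c_P(x)=\sum_j\delta_j\,\1\{W_j(x)\cap P\ne\varnothing\}.
\]
It is bounded, and by Lemma~\ref{lem:stop} it does not depend on $x_P$. We also set
\[
q(k,\ell)=\Proba\big(r_k\ge\|k\|,\ r_\ell\ge\|\ell\|\big),\qquad K=\sum_{k,\ell\in\Zd}q(k,\ell).
\]
Thus $K$ is the second moment of the number of windows that contain the origin.

\begin{proposition}\label{prop:overlap}
We have $\sum_{i\in\Zd}\E\,c_{\{i\}}^2\le K\|\delta f\|_2^2$ and $K\le\E|W_0|^2$.
\end{proposition}

\begin{proof}
Since $c_{\{i\}}=\sum_k\delta_{i+k}\1\{r_{i+k}\ge\|k\|\}$, stationarity and the Cauchy--Schwarz inequality give
\[
\sum_i\E\,c_{\{i\}}^2=\sum_{k,\ell}q(k,\ell)\sum_i\delta_{i+k}\,\delta_{i+\ell}\le K\|\delta f\|_2^2 .
\]
Keeping only the less likely of the two events in $q(k,\ell)$, we get
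\[
q(k,\ell)\le\Proba\big(r_0\ge\max\{\|k\|,\|\ell\|\}\big)=\Proba(k\in W_0,\ \ell\in W_0).
\]
The sum of the right-hand side over $k$ and $\ell$ is $\E|W_0|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g=f\circ\varphi$, and let $\Lambda$ be a finite box. Partition $\Zd$ into finitely many cells, namely the single sites of $\Lambda$ and the set $\Lambda^{\mathrm c}$. If $\varphi(x')_j\ne\varphi(x)_j$, then by \eqref{eq:window} some cell $P$ meets $W_j(x)$ and has $x_P\ne x'_P$. So \eqref{eq:lip} yields
\[
g(x')\le g(x)+\sum_{\text{cells }P}c_P(x)\,\1\{x_P\ne x'_P\}\qquad\text{for all }x,x'.
\]
Apply Lemma~\ref{lem:bd} to the independent variables $X_P$, with $u=v=\lambda g$ and coefficients $\lambda c_P$:
\[
\log\E\,\e^{\lambda(f(Y)-\E f(Y))}\le\frac{\lambda^2}{8}\Big(\sum_{i\in\Lambda}\E\,c_{\{i\}}^2+\E\,c_{\Lambda^{\mathrm c}}^2\Big).
\]
The windows are almost surely finite, so $\E\,c_{\Lambda^{\mathrm c}}^2\to0$ as $\Lambda\uparrow\Zd$, by bounded convergence. By Proposition~\ref{prop:overlap},
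\begin{equation}\label{eq:K}
\log\E\,\e^{\lambda(f(Y)-\E f(Y))}\le\frac{\lambda^2}{8}\,K\,\|\delta f\|_2^2 ,
\end{equation}
and $K\le\E|W_0|^2=\E[(2r_0+1)^{2d}]$.
\end{proof}

\subsection{An integrable coding volume under short-range factorization}\label{sec:first}

The proof of the main theorem is now complete. Since \eqref{eq:K} holds for every finitary coding, any other bound on $K$ also gives Gaussian concentration. We illustrate this with the second abstract result of \cite{CGT}.

Let $p(t)=\Proba(r_0\ge t)$. Lemma~\ref{lem:stop}, with $P=\{i:\|i-k\|\ge a\}$, shows that the event $\{r_k\ge a\}$ depends only on the inputs at distance less than $a$ from $k$. Hence, for real $a,b\ge0$,
\begin{equation}\label{eq:indep}
\Proba(r_k\ge a,\ r_\ell\ge b)=p(a)\,p(b)\qquad\text{if }a+b\le\|k-\ell\| .
\end{equation}

The \emph{short-range factorization property} with constant $\alpha\in(0,1]$ \cite[Definition 3.2]{CGT} says, after a translation, that
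\begin{equation}\label{eq:srf}
\Proba\big(r_k\ge\|k\|,\ r_\ell\ge\|\ell-k\|\big)\le p(\|k\|)\,p(\alpha\|\ell-k\|)
\quad\text{if }\|\ell\|\ge\max\{\|k\|,\|\ell-k\|\}.
\end{equation}

\begin{cor}\label{cor:first}
If $M=\E|W_0|<\infty$ and \eqref{eq:srf} holds, then $K\le(2\alpha^{-d}+4^d)M^2$. In particular, $Y$ has Gaussian concentration.
\end{cor}

\begin{proof}
For $0<\theta\le1$ we have $\sum_kp(\theta\|k\|)\le\E(2r_0/\theta+1)^d\le\theta^{-d}M$. We sort the pairs $(k,\ell)$ by which of $\|k\|$, $\|\ell\|$, $\|k-\ell\|$ is largest.

If it is $\|\ell\|$, then \eqref{eq:srf} gives $q(k,\ell)\le p(\|k\|)\,p(\alpha\|\ell-k\|)$, and these pairs contribute at most $\alpha^{-d}M^2$. The case of $\|k\|$ is symmetric. If it is $\|k-\ell\|$, then \eqref{eq:indep} gives $q(k,\ell)\le p(\|k\|/2)\,p(\|\ell\|/2)$, and these pairs contribute at most $4^dM^2$.
\end{proof}

This recovers \cite[Theorem 3.3]{CGT} with $(2\alpha^{-d}+4^d)/8$ in place of $3\alpha^{-d}$. Our factor is smaller for $d\le2$, but can be larger in higher dimensions.

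\subsection{Sharpness of the constant and of the moment assumption}\label{sec:sharp}

The factor $1/8$ in Theorem~\ref{thm:main} cannot be lowered. For the identity coding of fair bits and $f(y)=y_0$, we have $r_0=0$, and the left-hand side is $\log\cosh(\lambda/2)\sim\lambda^2/8$ as $\lambda\to0$.

The moment assumption, by contrast, can be relaxed. The first inequality of Proposition~\ref{prop:overlap} is sharp, as shown in \cite[Section 3.3]{CGT}, but the second one makes no use of \eqref{eq:indep}.

\begin{proposition}\label{prop:threehalves}
If $\E|W_0|^\gamma<\infty$ for some $\gamma>3/2$, then $K<\infty$, and $Y$ has Gaussian concentration.
\end{proposition}

\begin{proof}
Let $\|k\|\le\|\ell\|$, and put $t=\|k-\ell\|/2$, so that $t\le\|\ell\|$. If $\|k\|\le t$, then \eqref{eq:indep} gives $q(k,\ell)\le p(\|k\|)\,p(t)$. Otherwise it gives $q(k,\ell)\le p(t)^2$, and we also have $q(k,\ell)\le p(\|k\|)$. In both cases
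\[
q(k,\ell)\le p(\|k\|)^{2/3}\,p(t)^{2/3}.
\]
Summing over $k$ and $\ell-k$, we obtain $K\le2\big(\sum_kp(\|k\|/2)^{2/3}\big)^2$. Markov's inequality gives $p(\|k\|/2)\le(\|k\|+1)^{-\gamma d}\,\E|W_0|^\gamma$, so the series converges when $2\gamma/3>1$.
\end{proof}

\section{Applications and an open problem}\label{sec:app}

By Chernoff's bound, Theorem~\ref{thm:main} gives, for nonconstant $f$,
\[
\Proba\big(|f(Y)-\E f(Y)|>t\big)\le2\exp\Big(-\frac{2t^2}{\E|W_0|^2\,\|\delta f\|_2^2}\Big),\qquad t>0 .
\]
This applies whenever the coding radius has exponential or stretched-exponential tails. Examples treated in \cite[Section 4]{CGT} include the Ising model above its critical temperature \cite{BS,Sp1} and finite-valued Markov random fields with exponential strong spatial mixing \cite{Sp2}.

For tails $p(t)=O(t^{-\kappa})$, Theorem~\ref{thm:main} applies when $\kappa>2d$, and Proposition~\ref{prop:threehalves} when $\kappa>3d/2$. Under short-range factorization, Corollary~\ref{cor:first} applies when $\kappa>d$. Polynomial tail bounds arise in Faipeur's coding of the long-range Ising model \cite{Fa}.

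The estimates above do not decide the following question, raised in \cite[Section 3.1]{CGT}.

\begin{question}
Does $\E|W_0|<\infty$ imply Gaussian concentration without any factorization assumption?
\end{question}

\end{document}
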